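\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rr}{\langle r\rangle}

\begin{document}

\title{Blow-up of axisymmetric hypodissipative Navier--Stokes flows must reach the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth axisymmetric solution with swirl of
$\partial_tu+u\cdot\nabla u+\Lambda^{\alpha}u+\nabla P=F$, $\Div u=0$, where $\Lambda=\sqrt{-\Delta}$ and
$\frac12<\alpha<2$, cannot blow up while staying regular near the symmetry axis. More precisely, a scale-invariant
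lower bound on the radial velocity in an arbitrarily thin tube around the axis implies regularity in all of $\R^3$.
The proof combines a nonlocal maximum principle, an exponential functional and a dyadic bilinear estimate.
\end{abstract}

2020 Mathematics Subject Classification: 35Q35, 35B44, 35R11, 76D03

Key words and phrases: Navier--Stokes equations; Fractional dissipation; Axisymmetric flow; Ring singularity;
Blow-up criterion

\section{Introduction}
We study the Navier--Stokes system with fractional viscosity in $\R^3$,
\begin{equation}\label{eq1.1}
\begin{cases}
\partial_tu+u\cdot\nabla u+\Lambda^{\alpha}u+\nabla P=F,\qquad \Div u=0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $0<\alpha\le2$ and $\Lambda^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. All flows in this
paper are axisymmetric: in cylindrical coordinates,
\begin{equation*}
u=b+u^\theta e_\theta,\qquad b=u^re_r+u^ze_z,
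\end{equation*}
with components depending only on $(r,z,t)$. We write $\omega=\curl u$.

A singular point off the axis generates a whole singular circle. For $\alpha=2$, such circles are excluded by the
Caffarelli--Kohn--Nirenberg theorem \cite{C-K-N}, and so the regularity problem reduces to a neighbourhood of the axis.
Without viscosity the situation is the opposite. Blow-up on a ring was found numerically by Luo--Hou \cite{L-H}. It was
proved by Chen--Hou \cite{C-H} at the wall of a cylinder, and by Elgindi--Pasqualotto \cite{E-P} for $C^{1,\gamma}$
flows without a wall; see also \cite{A-B} for blow-up with a smooth force. Moreover, dissipation of small order does not
prevent blow-up for \eqref{eq1.1} with a force of finite regularity \cite{C-M-Z}. This raises the question of how much
dissipation is needed to rule out a singularity which stays away from the axis.

Partial regularity does not answer it for any $\alpha<2$. For $\frac32<\alpha<2$, Tang--Yu \cite{T-Y} bound the
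dimension of the singular set by $5-2\alpha$, which exceeds $1$ (see also \cite{K-O}). Scaling suggests a much lower
threshold. Near a circle, \eqref{eq1.1} is to leading order the planar Boussinesq system with temperature
$(ru^\theta)^2$ and dissipation $\Lambda^\alpha$ in both equations. The $L^\infty$ bound on this temperature is
subcritical exactly when $\alpha>\frac12$. However, even for the planar model, the best result we know in the literature
is global regularity for $\alpha\ge\sqrt{13}-3\approx0.606$, due to Stefanov--Wu--Xu--Ye \cite{S-W-X-Y}. Orders close
to $\frac12$ are described as open in \cite{L-W-X-Y,S-W-X-Y}.

Here we treat the three-dimensional problem in the whole range $\frac12<\alpha<2$. Let $H^\infty=\bigcap_kH^k(\R^3)$.
We always assume that $u_0$ and $F$ are axisymmetric, that $\Div u_0=0$, and that
\begin{equation}\label{eq1.2}
u_0\in H^\infty,\quad ru_0^\theta\in L^\infty,\quad F\in C([0,\infty);H^\infty),\quad
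rF^\theta\in L^\infty_{loc}([0,\infty);L^\infty).
\end{equation}
The classical energy method (cf. \cite{M-B}) gives a unique maximal solution $u\in C^1([0,T^*);H^\infty)$. It is
axisymmetric, and its $H^5$ norm is unbounded if $T^*<\infty$. Our main result reads as follows.

\begin{theorem}\label{thm1.1}
Let $\frac12<\alpha<2$. There exists $\varepsilon_0=\varepsilon_0(\alpha)>0$ with the following property. Let
$T_0\le T^*$ be finite, and suppose that for some $\delta>0$
\begin{equation}\label{eq1.3}
\frac{u^r}{r}\ge-\frac{\varepsilon_0}{r^\alpha}-V\qquad\text{for }0<r\le\delta,\quad0\le t<T_0,
\end{equation}
where
\begin{equation*}
V\in L^q(0,T_0;L^p(\R^3)),\qquad\frac\alpha q+\frac3p=\alpha,\qquad\frac3\alpha<p\le\infty.
\end{equation*}
Then $T_0<T^*$. In particular, if $T^*<\infty$, then for every $\delta>0$
\begin{equation}\label{eq1.4}
\int_0^{T^*}\Big\|\Big(\frac{u^r}{r}\Big)_-\Big\|_{L^\infty(r\le\delta)}\dd t=\infty
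\qquad\text{and}\qquad\sup_{t<T^*}\|\omega^\theta(t)\|_{L^\infty(r\le\delta)}=\infty.
\end{equation}
\end{theorem}

\begin{remark}
The constant $\varepsilon_0$ and the norm of $V$ in \eqref{eq1.3} are invariant under the scaling
$u\mapsto\lambda^{\alpha-1}u(\lambda x,\lambda^\alpha t)$. The data may be arbitrarily large. Nothing is assumed about
the solution outside the tube, nor about $u^\theta$, $u^z$ or the positive part of $u^r$ inside it. For $\alpha=2$,
criteria on the radial velocity go back to Neustupa--Pokorn\'y \cite{N-P}; see \cite{K-P-Z} for weighted versions and
\cite{Zhang} for a recent one-sided condition. We know of no published criterion localized at the axis for $\alpha<2$.
\end{remark}

\begin{remark}
By \eqref{eq1.4}, the first blow-up is felt in every tube around the axis. We do not claim that it cannot be
accompanied by further singular points off the axis. Also, although $\frac12$ is the threshold predicted by scaling,
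we prove nothing for $\alpha\le\frac12$.
\end{remark}

We work with the variables of Hou--Li \cite{H-L},
\begin{equation*}
v=\frac{u^\theta}{r},\qquad U=\frac{u^r}{r},\qquad\Omega=\frac{\omega^\theta}{r}.
\end{equation*}
Put $\rr=1+r$. For $T<T_0$ we introduce the finite quantities
\begin{gather*}
\HH=e+\sup_{t\le T}\|u(t)\|_{H^5},\qquad\Theta=1+\sup_{t\le T}\|v(t)\|_{L^\infty},\qquad
M=1+\sup_{t\le T}\|\Omega(t)\|_{L^\infty},\\
A=1+\sup_{t\le T}\big\|\rr^{-1}\big(|\nabla b|+|\nabla U|\big)(t)\big\|_{L^\infty}.
\end{gather*}
Elliptic theory bounds $A$ by $M\log\HH$. The heart of the proof is an \emph{a priori} estimate in the reverse
direction with an exponent less than one. This is our second result.

\begin{theorem}\label{thm1.2}
Under the assumptions of Theorem \ref{thm1.1}, there is a constant $C$ independent of $T<T_0$ such that
\begin{equation}\label{eq1.5}
\sup_{t\le T}\|\nabla v(t)\|_{L^\infty}\le C\,\Theta A^{\frac1\alpha}
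\qquad\text{and}\qquad M\le C\,\Theta^2A^{\frac1{2\alpha}}\log\HH.
\end{equation}
\end{theorem}

\begin{remark}
The source term in the equation for $\Omega$ is $\partial_z(v^2)$, so the first bound alone would only give the
exponent $\frac1\alpha$ in the second. To halve it, we estimate the exponential of $\lambda\Omega+Q$, where $Q$ is a
bounded quadratic expression in the swirl and its gradient. The dissipation of $Q$ then appears with exactly the weight
needed to absorb the source. Our pointwise estimates use the convexity inequality of C\'ordoba--C\'ordoba \cite{C-C}
and the nonlinear lower bounds of Constantin--Vicol \cite{C-V}. The choice of $Q$ follows Bernstein's method (see
\cite{C-D-V} for nonlocal operators).
\end{remark}

Section 2 contains a five-dimensional formulation of the equations and several lemmas. Theorem \ref{thm1.2} is proved
in Section 3. In Section 4 we bound $\Theta$ by a small power of $\HH$, and in Section 5 we deduce Theorem
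\ref{thm1.1}. The bilinear estimate is proved in the appendix.

\paragraph{Notation:}
We write $X\lesssim Y$ for $X\le CY$. Constants may depend on $\alpha,\delta,p,T_0,u_0,F$ and $\|V\|_{L^qL^p}$, but
never on $T$. We fix
\begin{equation}\label{eq1.6}
c_\alpha=\frac{2^\alpha\,\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)},\qquad
n=\Big\lceil\frac{12200\,\alpha}{2\alpha-1}\Big\rceil,\qquad\varepsilon_0=\frac{c_\alpha}{4n}.
\end{equation}
Replacing $V$ by $(-U-\varepsilon_0r^{-\alpha})_+\mathbf 1_{r\le\delta}$, we may assume that $V$ is nonnegative and
axisymmetric. We set $\VV=\varepsilon_0r^{-\alpha}+V$ and $a(t)=1+\|V(t)\|_{L^p}^q$, so that $a\in L^1(0,T_0)$.

\section{Preliminaries}
On $\R^d$, let $K(x)=c_{d,\alpha}|x|^{-d-\alpha}$ be the kernel of $\Lambda^\alpha$. For bounded $C^2$ functions,
\begin{equation*}
\Lambda^\alpha f(x)=\mathrm{p.v.}\int\big(f(x)-f(x')\big)K(x-x')\dd x'.
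\end{equation*}
For bounded, locally Lipschitz $f$ and $g$, scalar or vector valued, define
\begin{equation*}
D(f,g)(x)=\int\big(f(x)-f(x')\big)\cdot\big(g(x)-g(x')\big)K(x-x')\dd x',\qquad D(f)=D(f,f).
\end{equation*}
For bounded $C^2$ functions we then have the product rule
\begin{equation}\label{eq2.1}
\Lambda^\alpha(fg)=f\Lambda^\alpha g+g\Lambda^\alpha f-D(f,g).
\end{equation}

\begin{lemma}\label{lem2.1}(cf. \cite{C-V,Haj})
Let $f$ be bounded and locally Lipschitz. For all $x,x'$ and $\ell>0$,
\begin{gather}
\frac1{|B(x,\ell)|}\int_{B(x,\ell)}|f-f(x)|\lesssim\ell^{\frac\alpha2}D(f)^{\frac12}(x),\label{eq2.2}\\
|f(x)-f(x')|\lesssim|x-x'|^{\frac\alpha2}\big(D(f)^{\frac12}(x)+D(f)^{\frac12}(x')\big).\label{eq2.3}
\end{gather}
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality, since $K\gtrsim\ell^{-d-\alpha}$ on $B(0,\ell)$. For the second,
take $\ell=|x-x'|$ and compare both values with the mean of $f$ over $B(x,\ell)\subset B(x',2\ell)$.
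\end{proof}

As is customary when $\alpha=2$ (cf. \cite{K-N-S-S}), we regard a function of $(r,z)$ also as a function of
$x=(y,z)\in\R^4\times\R$, with $r=|y|$. \emph{For such scalar functions and their gradients, $\nabla$, $\Lambda^\alpha$
and $D$ are taken in $\R^5$, except in Steps 2--4 of Section 5.} We put
\begin{equation*}
L=\partial_t+u^r\partial_r+u^z\partial_z+\Lambda^\alpha,\qquad\mathrm d\mu=2\pi r\dd r\dd z.
\end{equation*}
On functions of $(r,z)$, the measure $\mu$ agrees with Lebesgue measure on $\R^3$, and also with $\pi^{-1}r^{-2}\dd x$
on $\R^5$. The drift of $L$ is the field $(Uy,u^z)$ on $\R^5$, whose gradient is bounded pointwise by $C|\nabla b|$.

\begin{proposition}\label{prop2.1}
The following statements hold on $[0,T]$.
\begin{enumerate}
\item The functions $v,U,\Omega$ are smooth on $\R^5$. They and their gradients tend to $0$ at infinity, uniformly in
$t$. Moreover $|U|\le|\nabla b|$ and
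\begin{equation}\label{eq2.4}
\|v\|_{C^2(\R^5)}+\|\Omega\|_{C^1(\R^5)}+\|v\|_{H^1(\R^3)}+\|\Omega\|_{H^1(\R^3)}\lesssim\HH.
\end{equation}
\item With $f_1=F^\theta/r$ and $f_2=(\curl F)^\theta/r$,
\begin{equation}\label{eq2.5}
Lv=-2Uv+f_1,\qquad L\Omega=\partial_z(v^2)+f_2,\qquad\Delta_{\R^5}U=\partial_z\Omega,
\end{equation}
and $\rr^2|f_1|+|\nabla f_1|+|f_2|\lesssim1$.
\item We have $\Lambda^\alpha r^{-2}=c_\alpha r^{-2-\alpha}$ for $r>0$. For compactly supported
$\psi=\psi(r,z)\in C^{1,1}(\R^5)$,
\begin{equation}\label{eq2.6}
\int\Lambda^\alpha\psi\dd\mu=c_\alpha\int\psi\,r^{-\alpha}\dd\mu.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
On the plane $\{x_2=0\}\subset\R^3$ one has $v=-\partial_2u_1$, $U=\partial_2u_2$ and $\Omega=-\partial_2\omega_1$.
These functions are smooth and even in $x_1$. Together with $H^5(\R^3)\hookrightarrow C^3$ and rotation invariance, this
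gives (1). The same observation and \eqref{eq1.2} give the bounds on $f_1$ and $f_2$.

For $f=f(r,z)$ we have $\Delta_{\R^3}(rfe_\theta)=r(\Delta_{\R^5}f)e_\theta$. The same relation therefore holds for the
heat semigroups and, by subordination, for $\Lambda^\alpha$. Since $\Lambda^\alpha$ commutes with rotations and
reflections, it preserves the splitting of an axisymmetric field into its meridional and swirl parts. Dividing the
$\theta$-components of \eqref{eq1.1} and of its curl by $r$, we obtain the first two equations in \eqref{eq2.5}. The
third follows from $\omega^\theta=\partial_zu^r-\partial_ru^z$ and $\Div b=0$.

After integration in $z$, statement (3) becomes the classical identity
$\Lambda^\alpha|y|^{-2}=c_\alpha|y|^{-2-\alpha}$ in $\R^4$. It holds in the sense of distributions because
$2+\alpha<4$.
\end{proof}

\begin{lemma}\label{lem2.2}
For $t<T_0$ we have $\|u(t)\|_{L^2}+\|r^2v(t)\|_{L^\infty}\lesssim1$.
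\end{lemma}
\begin{proof}
The first bound is the energy inequality. Let
$\gamma(t)=\|ru_0^\theta\|_{L^\infty}+t\sup_{[0,T_0]}\|rF^\theta\|_{L^\infty}$ and $\zeta=\pm v-\gamma(t)r^{-2}$.
Since $(u^r\partial_r+2U)r^{-2}=0$, Proposition \ref{prop2.1} gives $(L+2U)\zeta\le0$ for $r>0$. Also $\zeta\le0$ at
$t=0$, $\zeta\to-\infty$ at the axis, and $\limsup\zeta\le0$ at infinity. If $\kappa>2\sup_{[0,T]}\|U\|_{L^\infty}$,
then $e^{-\kappa t}\zeta$ has no positive maximum for $t\le T$. Hence $\zeta\le0$.
\end{proof}

We shall use two pairs of functions:
\begin{align}
\Phi(s)&=e^{s_+}-1-s_+,&\sigma(s)&=e^{s_+/2}-1;\label{eq2.7}\\
\Phi(s)&=s_+^n,&\sigma(s)&=s_+^{n/2}.\label{eq2.8}
\end{align}

\begin{lemma}\label{lem2.3}
Let $(\Phi,\sigma)$ be either pair. Let $W(r,z,t)$ be bounded on $\R^5\times[0,T]$, smooth in $x$ and $C^1$ in $t$, with
$W_+$ compactly supported. Put $\tau=\sigma(W)$. Then $\tau^2\le\Phi(W)$ and
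\begin{equation}\label{eq2.9}
\frac{\mathrm d}{\mathrm dt}\int\Phi(W)\dd\mu+\int D(\tau)\dd\mu+c_\alpha\int\tau^2r^{-\alpha}\dd\mu
\le\int\Phi'(W)\,LW\dd\mu.
\end{equation}
\end{lemma}
\begin{proof}
We claim that for all real $s,s'$,
\begin{equation}\label{eq2.10}
\Phi(s')-\Phi(s)-\Phi'(s)(s'-s)\ge\big(\sigma(s')-\sigma(s)\big)^2.
\end{equation}
Replacing $s,s'$ by $s_+,s'_+$ does not increase the left side and does not change the right side. For $s,s'\ge0$, the
difference of the two sides equals
\begin{equation*}
2\eta(s)\big(\eta(s')-\eta(s)-\eta'(s)(s'-s)\big),
\end{equation*}
where $\eta(s)=e^{s/2}$ for \eqref{eq2.7} and $\eta(s)=s^{n/2}$ for \eqref{eq2.8}. This is nonnegative by convexity,
which proves \eqref{eq2.10}. Taking $s=0$ gives $\sigma^2\le\Phi$.

Now take $s=W(x)$ and $s'=W(x')$, and integrate against $K(x-x')$. We get
\begin{equation*}
\Phi'(W)\Lambda^\alpha W\ge\Lambda^\alpha\big(\Phi(W)\big)+D(\tau).
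\end{equation*}
Integrate this with respect to $\mu$ and use \eqref{eq2.6}. The transport term contributes nothing, because
$\Div b=0$ in $\R^3$.
\end{proof}

\begin{lemma}\label{lem2.4}
Let $\tau(r,z)$ be Lipschitz with compact support. For every $\epsilon>0$,
\begin{equation}\label{eq2.11}
\int V\tau^2\dd\mu\le\epsilon\int D(\tau)\dd\mu+C_\epsilon\,a(t)\int\tau^2\dd\mu.
\end{equation}
Moreover, for $t\le T$,
\begin{equation}\label{eq2.12}
\int(1+\VV)(v^2+\Omega^2)\dd\mu\lesssim a(t)\HH^2.
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{eq2.11} is trivial for $p=\infty$, so let $p<\infty$, and put $E=\int D(\tau)\dd\mu$. Restricting
\eqref{eq2.3} to $\R^3\subset\R^5$ gives $\|\tau(\cdot+h)-\tau\|_{L^2(\R^3)}\lesssim|h|^{\alpha/2}E^{1/2}$ for
$h\in\R^3$. By Bernstein's inequality, the homogeneous Littlewood--Paley blocks in $\R^3$ therefore satisfy
\begin{equation*}
\|\dot\Delta_j\tau\|_{L^{2p'}}\lesssim2^{\frac{3j}{2p}}\min\big(\|\tau\|_{L^2},\,2^{-\frac{j\alpha}2}E^{\frac12}\big).
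\end{equation*}
Since $0<\frac3{2p}<\frac\alpha2$, we can sum over $j$ and find
$\|\tau\|_{L^{2p'}}^2\lesssim\|\tau\|_{L^2}^{2/q}E^{1-1/q}$. The H\"older and Young inequalities give \eqref{eq2.11}.

For $f\in H^1(\R^3)$ we have $\int Vf^2\lesssim\|V\|_{L^p}\|f\|_{H^1}^2$, because $2\le2p'<6$. We also have
$\int r^{-\alpha}f^2\lesssim\|f\|_{H^1}^2$, by $\alpha<2$ and the Sobolev embedding on horizontal planes. Thus
\eqref{eq2.12} follows from \eqref{eq2.4}.
\end{proof}

The next lemma is a local form of the logarithmic inequality in \cite{B-K-M}.

\begin{lemma}\label{lem2.5}
Let $f$ and $G$ be smooth, with $\Delta f=\Div G$ in $B=B(x,2)\subset\R^d$, $d\ge3$. Then
\begin{equation*}
|\nabla f(x)|\lesssim\|f\|_{L^1(B)}+\big(1+\|G\|_{L^\infty(B)}\big)\log\big(e+\|\nabla G\|_{L^\infty(B)}\big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\eta\in C_c^\infty(B)$ equal $1$ on $B(x,1)$, and let $\tilde f=\Delta^{-1}\Div(\eta G)$. Then $f-\tilde f$ is
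harmonic in $B(x,1)$, so its gradient at $x$ is at most $C(\|f\|_{L^1(B)}+\|G\|_{L^\infty(B)})$. Splitting the singular
integral for $\nabla\tilde f(x)$ at radius $\ell<1$ bounds it by
$C\ell\|\nabla G\|_{L^\infty(B)}+C\|G\|_{L^\infty(B)}\log(e/\ell)$. Choose
$\ell=(e+\|\nabla G\|_{L^\infty(B)})^{-1}$.
\end{proof}

\begin{lemma}\label{lem2.6}
Let $\frac12<\alpha<2$ and $N\ge1$. Let $\tau(r,z)\ge0$ be Lipschitz with compact support, and put
$\rho=\tau^2+2\tau$ and $S=\{\tau>0\}$. Let $g(r,z)$ have bounded derivatives up to order two on $\R^5$, with
$|g|\le1$ and $|\partial_zg|\le N$. Put $\mathcal D=D(g)+N^{-2}D(\partial_zg)$. Then
\begin{equation*}
\Big|\int\rho\,\partial_zg\dd\mu\Big|\le\int\rho\dd\mu
+CN^{\frac12}\Big(\int D(\tau)\dd\mu+\int\tau^2\mathcal D\dd\mu+\mu(S)\|\mathcal D\|_{L^\infty}\Big),
\end{equation*}
where $C$ depends only on $\alpha$.
\end{lemma}

We postpone the proof of this lemma to the appendix.

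\section{Proof of Theorem \ref{thm1.2}}
\begin{proof}[Proof of Theorem \ref{thm1.2}]
All estimates below are for $t\le T$.

\medskip
\textbf{Step 1}: a normalized swirl.

Fix a smooth function $\chi(r)$ with $0\le\chi\le2$, such that $\chi=2$ on $[0,\frac\delta2]$ and $\chi=0$ on
$[\delta,\infty)$. Define
\begin{equation*}
m(r)=\exp\Big(-\int_0^r\frac{2-\chi(s)}{s}\dd s\Big).
\end{equation*}
This function is smooth on $\R^5$ and satisfies
\begin{equation*}
m\le1,\qquad\rr^{-2}\lesssim m\lesssim\rr^{-2},\qquad rm'=(\chi-2)m,\qquad|\nabla m|+|\nabla^2m|\lesssim m.
\end{equation*}
By Lemma \ref{lem2.2}, there is a constant $C_1\ge1$ with $|v|\le C_1\Theta m$. Set
\begin{equation*}
w=\frac{v}{C_1\Theta},\qquad\vartheta=\frac wm,\qquad f=\frac{f_1}{C_1\Theta}.
\end{equation*}
Then $|\vartheta|\le1$, $|f|\lesssim m$, $|\nabla f|\lesssim1$ and $Lw=-2Uw+f$. Note that $\vartheta$ is a multiple of
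$u^\theta/r$ near the axis and a multiple of $ru^\theta$ outside the tube. From \eqref{eq2.1} and
$u^r\partial_rm=(\chi-2)Um$ we get
\begin{equation}\label{eq3.1}
L\vartheta=-\chi U\vartheta+\frac{f-\vartheta\Lambda^\alpha m+D(m,\vartheta)}{m}.
\end{equation}

To bound the last term, we first integrate in $z'$ and then separate the regions $|y'|\ge|y|/2$ and $|y'|<|y|/2$:
\begin{equation*}
\int_{|x-x'|>1}m(x')K(x-x')\dd x'\lesssim\int_{\R^4}\frac{\mathrm dy'}{(1+|y'|)^2(1+|y-y'|)^{4+\alpha}}\lesssim m(x).
\end{equation*}
For $|x-x'|\le1$ we use the bounds on the derivatives of $m$ and the Cauchy--Schwarz inequality. Altogether,
\begin{equation*}
|\Lambda^\alpha m|\lesssim m,\qquad|D(m,\vartheta)|\lesssim m\big(1+D(\vartheta)^{\frac12}\big).
\end{equation*}
By \eqref{eq1.3} we have $-\chi U\le2\VV$ for all $r>0$. Since $L(\vartheta^2)=2\vartheta L\vartheta-D(\vartheta)$,
equation \eqref{eq3.1} yields
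\begin{equation}\label{eq3.2}
L(\vartheta^2)+\tfrac34D(\vartheta)\le4\VV+C.
\end{equation}

\medskip
\textbf{Step 2}: the gradient of the swirl.

Differentiate the equation for $w$ in $\R^5$. Since $|w\nabla U|\le mA\rr\lesssim A$, we obtain
\begin{equation}\label{eq3.3}
L|\nabla w|^2+D(\nabla w)\le CA\rr|\nabla w|^2+CA.
\end{equation}
Let $N=(C_2A)^{1/\alpha}$, where $C_2\ge1$ will be chosen large. At a given point $x$, put $\ell=m(x)/N\le1$. As
$2\alpha>1$,
\begin{equation}\label{eq3.4}
A\rr\ell^\alpha\le C/C_2.
\end{equation}
Here and in the rest of this step, the constants are independent of $C_2$ until it is fixed.

Let $\phi_\ell$ be a standard mollifier supported in $B(0,\ell)$, and write
\begin{equation*}
\nabla w(x)=(\nabla w-\phi_\ell*\nabla w)(x)+\big(\nabla\phi_\ell*(w-w(x))\big)(x).
\end{equation*}
On $B(x,\ell)$ we have $|w-w(x)|\lesssim m(x)(|\vartheta-\vartheta(x)|+\ell)$. Hence \eqref{eq2.2} and
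$|\vartheta|\le1$ give, at the point $x$,
\begin{equation}\label{eq3.5}
|\nabla w|^2\lesssim\ell^\alpha D(\nabla w)+N^2\min\big(1,\ell^\alpha D(\vartheta)\big)+m^2.
\end{equation}

We use \eqref{eq3.5} in two ways. First, there is $C_3\ge1$ such that $|\nabla w|^2\lesssim\ell^\alpha D(\nabla w)$
wherever $|\nabla w|\ge C_3N$. At such points, by \eqref{eq3.4}, the right side of \eqref{eq3.3} is at most
$CC_2^{-1}D(\nabla w)$. So $L|\nabla w|^2<0$ there if $C_2$ is large. But $L|\nabla w|^2\ge0$ at a maximum of
$|\nabla w|^2$ over $\R^5\times[0,T]$ attained at a positive time. Since $\nabla w$ vanishes at infinity and
$|\nabla w(0)|\lesssim1$, we conclude that
\begin{equation}\label{eq3.6}
|\nabla w|\lesssim N.
\end{equation}
This is the first estimate in \eqref{eq1.5}.

Second, \eqref{eq3.4} and \eqref{eq3.5} show that everywhere
\begin{equation*}
A\rr|\nabla w|^2\le CC_2^{-1}\big(D(\nabla w)+N^2D(\vartheta)\big)+CA.
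\end{equation*}
We now fix $C_2$ so large that, in addition, \eqref{eq3.3} implies
\begin{equation*}
L|\nabla w|^2+\tfrac34D(\nabla w)\le\tfrac14N^2D(\vartheta)+CA.
\end{equation*}
Divide by $N^2\ge A$ and add \eqref{eq3.2}. With
\begin{equation*}
Q=\vartheta^2+N^{-2}|\nabla w|^2,\qquad\GG=D(\vartheta)+N^{-2}D(\nabla w),
\end{equation*}
and with a constant $C_0$ provided by \eqref{eq3.6}, we arrive at
\begin{equation}\label{eq3.7}
LQ+\tfrac12\GG\le4\VV+C,\qquad0\le Q\le C_0.
\end{equation}

\medskip
\textbf{Step 3}: the exponential functional.

For a constant $\lambda\in(0,1]$ and either choice of sign, let
\begin{equation*}
W=\pm\lambda\Omega+Q-C_0-1.
\end{equation*}
The set $S=\{W>0\}$ is contained in $\{|\Omega|>1\}$. Hence $W_+$ has compact support, and $\mu(S)\lesssim\HH^2$ by
\eqref{eq2.4}. Take the pair \eqref{eq2.7} and write
\begin{equation*}
\tau=\sigma(W),\quad\rho=\Phi'(W)=\tau^2+2\tau,\quad Y=\int\Phi(W)\dd\mu,\quad E=\int D(\tau)\dd\mu.
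\end{equation*}
Let $g=w^2$. By \eqref{eq2.5}, \eqref{eq3.7} and Lemma \ref{lem2.3},
\begin{equation}\label{eq3.8}
Y'+E+c_\alpha\int\frac{\tau^2}{r^\alpha}\dd\mu+\frac12\int\rho\,\GG\dd\mu
\le\lambda C_1^2\Theta^2\Big|\int\rho\,\partial_zg\dd\mu\Big|+\int(4\VV+C)\rho\dd\mu.
\end{equation}

We have $|g|\le1$, and $|\partial_zg|\lesssim N$ by \eqref{eq3.6}. The elementary inequality
\begin{equation*}
D(g_1g_2)\le2\|g_1\|_{L^\infty}^2D(g_2)+2\|g_2\|_{L^\infty}^2D(g_1)
\end{equation*}
shows that $D(w)\lesssim D(\vartheta)+1$ and that
\begin{equation*}
D(g)+N^{-2}D(\partial_zg)\lesssim D(w)+N^{-2}D(\nabla w).
\end{equation*}
The last expression is thus at most $C(\GG+1)$. By \eqref{eq2.4}, it is also at most $C\HH^2$. Apply Lemma
\ref{lem2.6}, with $N$ replaced by a constant multiple of $N$, and use $\tau^2\le\rho$. This gives a constant
$C_4\ge1$, independent of $\lambda$, such that
\begin{equation*}
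C_1^2\Big|\int\rho\,\partial_zg\dd\mu\Big|\le C_4N^{\frac12}\Big(E+\int\rho\,\GG\dd\mu+\int\rho\dd\mu+\HH^4\Big).
\end{equation*}
We choose
\begin{equation}\label{eq3.9}
\lambda=\big(2C_4\Theta^2N^{\frac12}\big)^{-1}.
\end{equation}
The terms containing $\GG$ then cancel, and \eqref{eq3.8} becomes
\begin{equation*}
Y'+\frac12E+c_\alpha\int\frac{\tau^2}{r^\alpha}\dd\mu\le\int(4\VV+C)\rho\dd\mu+\HH^4.
\end{equation*}

Next, $\rho\le2\tau^2+\mathbf 1_S\le2\tau^2+\Omega^2$ and $\int\tau^2\dd\mu\le Y$. So Lemma \ref{lem2.4} gives
\begin{equation*}
\int(4\VV+C)\rho\dd\mu\le8\varepsilon_0\int\frac{\tau^2}{r^\alpha}\dd\mu+\frac12E+Ca(t)(Y+\HH^2).
\end{equation*}
Since $8\varepsilon_0\le c_\alpha$, it follows that $Y'\le Ca(t)(Y+\HH^4)$. Initially
$Y(0)\le\int\Phi(|\Omega(0)|-1)\dd\mu\lesssim1$. By Gronwall's lemma,
\begin{equation}\label{eq3.10}
Y(t)\lesssim\HH^4.
\end{equation}

\medskip
\textbf{Step 4}: the pointwise bound.

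Let $\pm\Omega(x_0,t)=M_0$ at some point $x_0\in\R^3$. By \eqref{eq2.4}, we have $\pm\Omega\ge M_0-1$ on a ball of
$\R^3$ of radius $c/\HH$. On this ball $W\ge\lambda M_0-C_0-2$. Hence \eqref{eq3.10} gives
$\Phi(\lambda M_0-C_0-2)\lesssim\HH^7$, and so $\lambda M_0\lesssim\log\HH$. In view of \eqref{eq3.9} and the
definition of $N$, this is the second estimate in \eqref{eq1.5}.
\end{proof}

\section{Bound for the angular velocity}
Under the critical condition \eqref{eq1.3} we do not bound $v$ directly. The following weaker estimate is enough.

\begin{proposition}\label{prop4.1}
Under the assumptions of Theorem \ref{thm1.1}, we have $\Theta\lesssim\HH^{5/n}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem2.2}, there is a constant $k\ge1$ such that $|v|\le k$ for $r\ge\delta$. Let $W=\pm v-k$, and take
the pair \eqref{eq2.8}, so that $\tau^2=W_+^n$. The set $\{W>0\}$ is bounded and lies in the tube $\{r<\delta\}$. On
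this set $v^2\ge1$, and \eqref{eq1.3} and \eqref{eq2.5} give $LW\le(2\VV+C)(W+k)$. Since
$W_+^{n-1}(W_++k)\le2\tau^2+k^nv^2$, Lemma \ref{lem2.3} yields
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int\tau^2\dd\mu+\int D(\tau)\dd\mu+c_\alpha\int\frac{\tau^2}{r^\alpha}\dd\mu
\le n\int(2\VV+C)(2\tau^2+k^nv^2)\dd\mu.
\end{equation*}
Recall that $4n\varepsilon_0=c_\alpha$. By Lemma \ref{lem2.4}, we therefore have
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int\tau^2\dd\mu\le Ca(t)\Big(\int\tau^2\dd\mu+\HH^2\Big),
\end{equation*}
and hence $\int W_+^n\dd\mu\lesssim\HH^2$.

If $W(x_0,t)\ge2$, then \eqref{eq2.4} shows that $W\ge\frac12W(x_0,t)$ on a ball of $\R^3$ of radius $c/\HH$. Thus
$W(x_0,t)^n\lesssim\HH^5$, which proves the claim.
\end{proof}

\section{Blow-up criterion}
\begin{proof}[Proof of Theorem \ref{thm1.1}]
We show that $\HH$ is bounded independently of $T<T_0$. Put
\begin{equation*}
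R=(\Theta\log\HH)^{\frac{4\alpha}{2\alpha-1}},
\end{equation*}
so that $R\ge\Theta\log\HH\ge1$. We shall bound all norms by powers of $R$, without trying to optimize the exponents.

\medskip
\textbf{Step 1}: bounds for $A$ and $M$.

Apply Lemma \ref{lem2.5} in $\R^3$ to each component of $-\Delta b=\curl(\omega^\theta e_\theta)$. Since
$\|b\|_{L^2}\lesssim1$, $|\omega^\theta|\le Mr$ and $|\nabla(\omega^\theta e_\theta)|\lesssim\HH$, we get
\begin{equation*}
|U|\le|\nabla b|\lesssim M\rr\log\HH.
\end{equation*}
Applying the lemma in $\R^5$ to $\Delta U=\partial_z\Omega$ gives the same bound for $|\nabla U|$. By Theorem
\ref{thm1.2},
\begin{equation*}
A\lesssim M\log\HH\lesssim(\Theta\log\HH)^2A^{\frac1{2\alpha}}.
\end{equation*}
Because $\frac1{2\alpha}<1$, this implies $A\lesssim R$. Using \eqref{eq1.5} once more, we find
\begin{equation}\label{eq5.1}
M\lesssim R,\qquad\|\nabla v\|_{L^\infty}\lesssim R^3.
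\end{equation}

\medskip
\textbf{Step 2}: removing the weight $\rr$.

In Steps 2--4 all operators act in $\R^3$. The equation for $\omega^\theta$ reads
\begin{equation*}
(\partial_t+b\cdot\nabla+\Lambda^\alpha)(\omega^\theta e_\theta)
=\big(u^r\Omega+2u^\theta\partial_zv+(\curl F)^\theta\big)e_\theta.
\end{equation*}
Let $X=\sup_{t\le T}\|\omega^\theta(t)\|_{L^\infty}$. Splitting $b$ into low and high frequencies gives
\begin{equation*}
\|b\|_{L^\infty}\lesssim\|b\|_{L^2}^{2/5}\|\curl b\|_{L^\infty}^{3/5}\lesssim X^{3/5}.
\end{equation*}
Also $|u^\theta|^2=|r^2v||v|\lesssim R$. By \eqref{eq5.1} and the maximum principle for each Cartesian component,
$X\lesssim RX^{3/5}+R^4$. Hence $X\lesssim R^4$, and Lemma \ref{lem2.5} gives
\begin{equation}\label{eq5.2}
\|\nabla b\|_{L^\infty}\lesssim R^5.
\end{equation}

\medskip
\textbf{Step 3}: the full vorticity.

From $\omega^r=-r\partial_zv$ and $\omega^z=r\partial_rv+2v$ we compute
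\begin{equation*}
(\omega\cdot\nabla u)\cdot\omega=(\omega\cdot\nabla b)\cdot\omega+r\omega^\theta\,\omega\cdot\nabla v
=(\omega\cdot\nabla b)\cdot\omega-2v\,\omega^r\omega^\theta.
\end{equation*}
So the vorticity equation, \eqref{eq2.1} and \eqref{eq5.2} give
\begin{equation*}
(\partial_t+u\cdot\nabla+\Lambda^\alpha)|\omega|^2+D(\omega)\le CR^5|\omega|^2+C.
\end{equation*}
By \eqref{eq2.2} and $|\phi_\ell*\omega|\lesssim\ell^{-5/2}\|u\|_{L^2}$, we have
$|\omega|^2\lesssim\ell^\alpha D(\omega)+\ell^{-5}$ for every $\ell>0$. Choosing $\ell^\alpha=cR^{-5}$ with $c$ small,
we obtain
\begin{equation*}
(\partial_t+u\cdot\nabla+\Lambda^\alpha)|\omega|^2\le CR^{5+\frac{25}\alpha}\le CR^{55}.
\end{equation*}
The maximum principle gives $\|\omega\|_{L^\infty}\lesssim R^{28}$. Then Lemma \ref{lem2.5} gives
$\|\nabla u\|_{L^\infty}\lesssim R^{29}$.

\medskip
\textbf{Step 4}: the Sobolev norm.

The standard $H^5$ energy estimate (cf. \cite{M-B}) now reads
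\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\|u\|_{H^5}^2+2\|\Lambda^{\frac\alpha2}u\|_{H^5}^2\le CR^{29}\|u\|_{H^5}^2+C.
\end{equation*}
For $J\ge1$, Plancherel's theorem gives
\begin{equation*}
\|u\|_{H^5}^2\le J^{-\alpha}\|\Lambda^{\frac\alpha2}u\|_{H^5}^2+CJ^{10}\|u\|_{L^2}^2.
\end{equation*}
Take $J^\alpha=CR^{29}$, so that $J\lesssim R^{58}$. Then $\frac{\mathrm d}{\mathrm dt}\|u\|_{H^5}^2\le CR^{609}$, and
hence $\HH\lesssim R^{305}$. By Proposition \ref{prop4.1} and the choice of $n$ in \eqref{eq1.6},
\begin{equation*}
\HH\lesssim\big(\HH^{\frac5n}\log\HH\big)^{\frac{1220\alpha}{2\alpha-1}}
\le\HH^{\frac12}(\log\HH)^{\frac{1220\alpha}{2\alpha-1}}.
\end{equation*}
Thus $\HH\lesssim1$ uniformly in $T<T_0$, which proves that $T_0<T^*$.

\medskip
\textbf{Step 5}: proof of \eqref{eq1.4}.

Suppose that $T^*<\infty$. If the integral in \eqref{eq1.4} were finite, then \eqref{eq1.3} would hold with
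$T_0=T^*$, $p=\infty$ and $q=1$. This is impossible.

Suppose next that $\omega^\theta$ is bounded on $\{r\le\delta\}\times[0,T^*)$. We use interior elliptic estimates for
$-\Delta b=\curl(\omega^\theta e_\theta)$, together with $\|b\|_{L^2}\lesssim1$. They show that $b$ is bounded in
$C^{1/2}(\{r\le\frac\delta2\})$, uniformly in time. Since $u^r$ vanishes on the axis, $|u^r|/r\lesssim r^{-1/2}$ there.
As $\alpha>\frac12$, condition \eqref{eq1.3} holds with $T_0=T^*$ and $V=0$ in a thinner tube. This is again
impossible.
\end{proof}

\section{Appendix -- Bilinear Estimate}
Here we prove Lemma \ref{lem2.6}. Write $f_s(r,z)=f(r,z+s)$, and note that both $\mu$ and $D$ are invariant under these
translations. Put
\begin{equation*}
\mathcal E=\int D(\tau)\dd\mu+\int\tau^2\mathcal D\dd\mu+\mu(S)\|\mathcal D\|_{L^\infty}.
\end{equation*}

\medskip
\textbf{Bound at a single scale.}

Let $G$ be either $g$ or $N^{-1}\partial_zg$. In both cases $|G|\le1$ and $D(G)\le\mathcal D$. We claim that for $h>0$
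and $s,s'\in[-h,2h]$,
\begin{equation}\label{eqA.1}
\int|\rho_h-\rho|\,|G_s-G_{s'}|\dd\mu\lesssim h^\alpha\mathcal E.
\end{equation}
Let $\Sigma$ be the sum of the four translates of $D(\tau)^{1/2}$ by $0,h,s,s'$. Then
$\int\Sigma^2\dd\mu\le16\mathcal E$. By \eqref{eq2.3},
\begin{gather*}
|\tau_h-\tau|\lesssim h^{\frac\alpha2}\Sigma,\qquad
\tau_h+\tau\le2\min(\tau_s,\tau_{s'})+Ch^{\frac\alpha2}\Sigma,\\
|G_s-G_{s'}|\lesssim\min\Big(1,\;h^{\frac\alpha2}\big(\mathcal D_s^{\frac12}+\mathcal D_{s'}^{\frac12}\big)\Big).
\end{gather*}
Furthermore, $\rho_h-\rho=(\tau_h-\tau)(\tau_h+\tau+2)$. This vanishes outside $S'=\{\tau+\tau_h>0\}$, and
$\mu(S')\le2\mu(S)$. Consequently
\begin{equation*}
|\rho_h-\rho|\,|G_s-G_{s'}|\lesssim h^\alpha\Sigma
\Big(\Sigma+\tau_s\mathcal D_s^{\frac12}+\tau_{s'}\mathcal D_{s'}^{\frac12}
+\mathbf 1_{S'}\|\mathcal D\|_{L^\infty}^{\frac12}\Big).
\end{equation*}
The Cauchy--Schwarz inequality gives \eqref{eqA.1}.

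\medskip
\textbf{Dyadic decomposition of the derivative.}

Define
\begin{equation*}
I(h)=\frac1{2h}\int\rho\,(g_h-g_{-h})\dd\mu.
\end{equation*}
Then $|I(1)|\le\int\rho\dd\mu$, and $I(h)\to\int\rho\,\partial_zg\dd\mu$ as $h\to0$. The function
$\psi=g_h-g_{-h}$ satisfies $\psi_h+\psi_{-h}=g_{2h}-g_{-2h}$. Therefore
\begin{equation*}
I(h)-I(2h)=\frac1{4h}\int\rho\,(2\psi-\psi_h-\psi_{-h})\dd\mu=\frac1{4h}\int(\rho_h-\rho)(\psi_h-\psi)\dd\mu.
\end{equation*}
The last factor can be written in two ways:
\begin{equation*}
\psi_h-\psi=(g_{2h}-g_h)-(g-g_{-h})=\int_0^h\big((\partial_zg)_{s+h}-(\partial_zg)_{s-h}\big)\dd s.
\end{equation*}
Apply \eqref{eqA.1} with $G=g$ to the first expression, and with $G=N^{-1}\partial_zg$ to the second. This gives
\begin{equation*}
|I(h)-I(2h)|\lesssim h^{\alpha-1}\min(1,Nh)\,\mathcal E\le N^{\frac12}h^{\alpha-\frac12}\mathcal E.
\end{equation*}
Since $\alpha>\frac12$, the right side is summable over $h=2^{-j}$, $j\ge1$. Adding the bound for $I(1)$ proves Lemma
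\ref{lem2.6}. \qed

\end{document}
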